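\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Diameter, Treewidth, and Apex Minors: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein proved that the graphs of a minor-closed family have treewidth
bounded in terms of their diameter exactly when the family omits some
apex graph. We derive this from the grid minor theorem in two short
paragraphs, without induction or case analysis. The idea is to choose the
branch set of the apex first, and to make it so small that it misses a
row or column in every band of a large grid. The same idea shows that a
graph of radius $r$ excluding a $t$-vertex apex graph has no
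$16rt\times16rt$ grid minor, improving the $O(rt^2)$ bound of Hendrey and
Wood.
\end{abstract}

\section{Introduction}

Baker's approximation schemes for planar graphs~\cite{Bak} work by slicing
a graph into a few breadth first search levels at a time. Each slice is a
subgraph of a planar graph of small diameter. It therefore has small
treewidth, and can be handled by dynamic programming.

\begin{defn}
A {\em tree decomposition} of $G$ assigns a set of vertices, called a bag,
to each node of a tree, so that the ends of each edge share a bag and the
bags containing any one vertex form a nonempty subtree. The {\em
treewidth} of $G$ is the least $w$ for which all bags can be given at most
$w+1$ vertices.
\end{defn}

Eppstein~\cite{Epp} asked which other minor-closed families allow this
approach, and answered the question in the following terms.

\begin{defn}
A family of graphs has the {\em diameter-treewidth property} if, for each
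$D$, its members of diameter at most $D$ have bounded treewidth.
\end{defn}

\begin{defn}
A graph is an {\em apex graph} if it has a vertex, its {\em apex}, whose
deletion leaves a planar graph.
\end{defn}

His theorem (Theorem~\ref{main} below) says that a minor-closed family has
the diameter-treewidth property if and only if it omits an apex graph. The
original proof partitions a wall into macrocells and solves a disjoint
paths problem in each one. Demaine and Hajiaghayi~\cite{DH1} found a
simpler argument. Other proofs~\cite{Gro,DH2} go through the graph minor
structure theorem.

The simplest earlier proof that we know is that of Hendrey and
Wood~\cite[Section~2]{HW}. It is an induction on the radius $r$ with two
cases: either some block of a large grid lies within the last breadth
first search level, or contracting all the blocks leads to a graph of
smaller radius. Each step shrinks the grid by a constant factor, so the
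initial grid must have side exponential in $r$. Hendrey and Wood also give
a second, longer proof~\cite[Section~3]{HW}. It needs a grid of side only
$16rtd$, where the excluded graph has $t$ vertices and its apex has
degree~$d$.

Our proof is a single construction, with no levels, induction, or cases,
and the side of its grid is linear in the diameter. Its ingredients have
all been used before. The second proof of Hendrey and Wood, which is the
closest to ours, builds a minor out of crosses in the blocks of a grid and
uses a union of short paths as the apex. The use of the rows and columns
that avoid a small vertex set appears in Eppstein's work on damaged
grids~\cite{Epp2}. What we change is the order of the choices. Hendrey and
Wood run their paths from the crosses, and need a probabilistic argument
to keep each path off the other crosses. We fix the paths first, after
which the pigeonhole principle supplies the crosses. The paths need not
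touch the crosses at all, since each cross can grow inside its own block
until it runs into them.

The proof occupies Sections~\ref{sec-route} and~\ref{sec-main}. In
Section~\ref{sec-bound}, which is not needed for Eppstein's theorem, we
use the same construction to remove the factor $d$ from the bound of
Hendrey and Wood.

\section{Grids}

Graphs are finite and simple. Two disjoint vertex sets are {\em adjacent}
if an edge joins them.

\begin{defn}
A {\em model} of $H$ in $G$ consists of disjoint nonempty connected vertex
sets of $G$, one {\em branch set} for each vertex of $H$, such that
adjacent vertices have adjacent branch sets. If a model exists, $H$ is a
{\em minor} of $G$. A family is {\em minor-closed} if it contains all
minors of its members.\footnote{In~\cite{Epp} only closure under edge
deletion and contraction is required. This makes no difference here: a
graph of finite diameter is connected, and these two operations produce
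all nonempty minors of a connected graph.}
\end{defn}

\begin{defn}
The {\em grid} $\Gamma_k$ has vertex set $\{1,\dots,k\}^2$, with edges
between points at distance one. The vertex $(i,j)$ lies in row $i$ and
column $j$. We write $G^+$ for the graph $G$ with one new vertex joined to
all the others.
\end{defn}

It is well known that $\Gamma_k$ has treewidth $k$ for $k\ge2$. We take as
given the same two classical results as the proofs in~\cite{Epp,HW}, and
use nothing that is proved in those papers.

\begin{lemma}[Robertson and Seymour~\cite{RS}]\label{grid}
For each $n$ there is a number $W(n)$ such that $\Gamma_n$ is a minor of
every graph of treewidth at least $W(n)$.
\end{lemma}

\begin{lemma}[\cite{RS,RST}]\label{planar}
Every planar graph is a minor of some $\Gamma_k$. Hence every apex graph
is a minor of some $\Gamma_k^+$.
\end{lemma}

A stronger form of Lemma~\ref{planar} is proved in
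Section~\ref{sec-bound}. Lemma~\ref{grid} cannot be bypassed, because it
is the case $D=2$ of Eppstein's theorem in disguise. Indeed, if $G$ has no
$\Gamma_n$ minor, then $G^+$ has diameter at most two and no $\Gamma_n^+$
minor, so the theorem bounds the treewidth of $G$.

\section{Routing Across Grids}\label{sec-route}

\begin{defn}
A {\em line} of a grid is a row or a column. A {\em $k$-partition} of a
grid splits its rows into $k$ {\em bands} of consecutive rows, and its
columns into $k$ bands of consecutive columns. The {\em block} $Q_{ij}$ is
the rectangular subgrid where the $i$th band of rows meets the $j$th band
of columns.
\end{defn}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.45]
\foreach \x in {0.7,5.7}{\foreach \y in {0.7,5.7}{
  \fill[black!8] (\x,\y) rectangle ++(4.6,4.6);}}
\draw[black!35] (1,1) grid (10,10);
\draw[line width=1.8pt] (1,4)--(10,4) (1,7)--(10,7)
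  (2,1)--(2,10) (9,1)--(9,10);
\draw[dashed,thick] (13,5.5) to[bend right=25] (8,9)
  to[bend right=60] (7,9) to[bend right=35] (4,9);
\draw[dashed,thick] (13,5.5) to[bend left=30] (7,3)
  to[bend left=30] (5,2) to[bend left=60] (4,2);
\foreach \p in {(13,5.5),(8,9),(7,9),(4,9),(7,3),(5,2),(4,2)}{
  \fill \p circle (0.22);}
\node at (13.8,5.5) {$T$};
\end{tikzpicture}
\caption{A $2$-partition, a set $T$ (dots) meeting every block, and a line
of each band (bold) that misses $T$.}
\label{fig}
\end{figure}

\begin{lemma}\label{cross}
Take a $k$-partition of a grid subgraph of $G$, and a set $T\subseteq
V(G)$ that misses at least one line of each band. Then $G-T$ contains a
model $(C_{ij})$ of $\Gamma_k$ in which $C_{ij}$ is adjacent to $T$
whenever $Q_{ij}$ meets $T$.
\end{lemma}

\begin{proof}
In each band choose a line that misses $T$ (Figure~\ref{fig}). The chosen
row and column through $Q_{ij}$ form a cross in that block; let $C_{ij}$
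be the component of $Q_{ij}-T$ containing this cross. The crosses of
neighboring blocks are joined by an edge of a chosen line, so the sets
$C_{ij}$ form a model of $\Gamma_k$. If $Q_{ij}$ meets $T$ then, since
$Q_{ij}$ is connected, every component of $Q_{ij}-T$ is adjacent to $T$.
\end{proof}

\section{The Main Result}\label{sec-main}

\begin{theorem}[Eppstein~\cite{Epp}]\label{main}
A minor-closed family $\cal F$ has the diameter-treewidth property if and
only if some apex graph is not in $\cal F$.
\end{theorem}

\begin{proof}
The apex graphs $\Gamma_k^+$ have diameter at most two and unbounded
treewidth, so a family with the property omits one of them.

Conversely, let $\cal F$ omit an apex graph. By Lemma~\ref{planar} it
omits some $\Gamma_k^+$. Given $D$, put $m=k^2D+2$, and suppose that
$G\in\cal F$ has diameter at most $D$ and treewidth at least $W(km)$. By
Lemma~\ref{grid}, $G$ contains a model of $\Gamma_{km}$. Contracting its
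branch sets increases no distance, so we may assume that $\Gamma_{km}$ is
a subgraph of $G$. Take the $k$-partition with $m$ lines in each band.
Join one vertex of $G$ to each of the $k^2$ blocks by a path of length at
most $D$, and let $T$ be the set of vertices on these paths. Then $T$ is
connected and meets every block. Also $|T|\le k^2D+1<m$, so $T$ misses a
line of each band. Now $T$ and the sets $C_{ij}$ of Lemma~\ref{cross} form
a model of $\Gamma_k^+$, a contradiction.
\end{proof}

\section{Smaller Grids}\label{sec-bound}

The proof above uses a grid of side $k^3D+2k$. We can save in two ways. It
is enough for $T$ to reach the diagonal blocks, and we can afford to lose
a few bands. The first saving rests on the construction of Robertson,
Seymour, and Thomas~\cite[(1.3), (1.4)]{RST} for placing a planar graph in
a grid. We need to know where the branch sets lie, so we include a proof.

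\begin{lemma}\label{diagonal}
Every planar graph $H$ with at most $t$ vertices, $t\ge2$, has a model in
$\Gamma_{2t}$ in which each branch set contains a diagonal vertex $(a,a)$.
\end{lemma}

\begin{proof}
By adding vertices and edges, we may assume that $H$ is a connected plane
graph with exactly $t$ vertices. Thicken a spanning tree into a disk
$\Delta$, made of a small disk around each vertex and a thin strip along
each tree edge. The boundary of $\Delta$ alternates between $2t-2$ sides
of strips and $2t-2$ arcs of vertex disks. Put a point on each of these
arcs, and number the points $1,\dots,2t-2$ around $\Delta$.

Define a plane graph $H'$ on these points as follows. Within each vertex
disk, connect its points by a path of noncrossing chords. For each tree
edge, join the two points at the ends of one side of its strip, along the
boundary of $\Delta$. Each other edge of $H$ leaves $\Delta$ through an
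arc at each of its ends; keep its part outside $\Delta$, and slide the two
ends to the points on those arcs. Contracting the chords of $H'$ gives
$H$, so it suffices to find a model of $H'$ in which the branch set $X_a$
of each point $a$ contains $(a,a)$. Divide the edges of $H'$ into two
classes, the chords and the rest. By planarity, no class has two edges
$ab$ and $a'b'$ with $a<a'<b<b'$.

Start with $X_a=\{(a,a)\}$. For each edge $ab$ of the first class, with
$a<b$, and each $c$ with $a<c<b$, add $(a,c)$ to $X_a$ and $(c,b)$ to
$X_b$. The sets remain connected. A vertex $(x,y)$ with $x<y$ can be added
only to $X_x$, because of an edge $xb$ with $b>y$, or to $X_y$, because of
an edge $ay$ with $a<x$. These cannot both happen, as then $a<x<y<b$. So
the sets remain disjoint.

For each edge $ab$ of this class, with $a<b$, the vertex $(a,b)$ now has
the neighbors $(a,b-1)\in X_a$ and $(a+1,b)\in X_b$. It lies in $X_a$, in
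$X_b$, or in no set, and in the last case we add it to $X_a$. This makes
$X_a$ and $X_b$ adjacent. We have added only vertices above the diagonal,
so we can treat the second class symmetrically below the diagonal.
\end{proof}

Recall that a graph has {\em radius} at most $r$ if some vertex, a {\em
center}, is within distance $r$ of every vertex.

\begin{theorem}\label{bound}
Let $A$ be an apex graph with $t\ge2$ vertices, and let $r\ge1$ be an
integer. If $G$ has radius at most $r$ and has $\Gamma_{16rt}$ as a minor,
then $G$ has $A$ as a minor.
\end{theorem}

\begin{proof}
As before, we may assume that $\Gamma_{16rt}$ is a subgraph of $G$. Take
the $4t$-partition with $4r$ lines in each band. Join a center to each of
the $4t$ diagonal blocks $Q_{ii}$ by a path of length at most $r$. The
vertices on these paths form a connected set $T$ with $|T|\le4rt+1$.

Call a band {\em blocked} if all its lines meet $T$. Such a band contains
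at least $4r$ vertices of $T$, so at most $t$ bands of rows and at most
$t$ bands of columns are blocked. Hence there are at least $2t$ indices
$i$ for which neither of the two $i$th bands is blocked. Split
$\{1,\dots,4t\}$ into $2t$ intervals, each containing such an index. In
both directions, merge the bands whose indices lie in the same interval.
This gives a $2t$-partition in which $T$ misses a line of each band and
meets each diagonal block.

By Lemma~\ref{cross}, $G-T$ contains a model of $\Gamma_{2t}$ whose
diagonal branch sets are adjacent to $T$. Let $z$ be an apex of $A$. By
Lemma~\ref{diagonal}, $G-T$ then contains a model of $A-z$ all of whose
branch sets are adjacent to $T$. Take $T$ as the branch set of $z$.
\end{proof}

\section{Algorithmic Consequences}

The approximation and subgraph isomorphism algorithms of~\cite{Epp}
perform dynamic programming on subgraphs induced by $r$ consecutive
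breadth first search levels of a connected graph. Deleting the later
levels and contracting the earlier ones shows that such a subgraph lies in
a minor of radius at most $r$. So the cost of the dynamic programming is
governed by the largest treewidth of a graph of radius at most $r$ that
excludes a given $t$-vertex apex graph.

By Theorem~\ref{bound}, this treewidth is less than $W(16rt)$. Chuzhoy and
Tan~\cite{CT} showed that one can take $W(n)=n^9\log^{O(1)}n$. Up to
logarithmic factors this gives treewidth $O(r^9t^9)$, in place of the
$O(r^9t^{18})$ of~\cite{HW}. A recent preprint of Hajiaghayi~\cite{Haj}
lowers the exponent $9$ to $6$.

For a bound linear in $r$, we can use a theorem of Gorsky, Stamoulis,
Thilikos, and Wiederrecht~\cite[Theorem~1.1]{GSTW}: a graph that excludes
both $\Gamma_n$ and some $t$-vertex graph as minors has treewidth
$O(t^2n+t^{2304})$. With Theorem~\ref{bound} this gives
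$O(t^3r+t^{2304})$, where they obtained $O(t^4r+t^{2304})$
from~\cite{HW}.

\section{Conclusions and Open Problems}

We have seen that Eppstein's characterization follows from the grid minor
theorem by counting the vertices on a few short paths. The remaining
questions are quantitative. Hendrey and Wood~\cite{HW} ask how large a
grid minor can be in a graph of radius $r$ that excludes a $t$-vertex apex
graph, and give lower bounds of $\Omega(r\sqrt t)$ and $\Omega(t)$ on its
side in the worst case. The $O(rt)$ bound of Theorem~\ref{bound} therefore
has the right order of growth when either parameter is fixed, but a gap
remains when both grow. Is $O(r\sqrt t+t)$ the truth? As a test case, does
a grid of side $O(rk)$ in a graph of radius $r$ force a $\Gamma_k^+$
minor? Theorem~\ref{bound} gives only $O(rk^2)$.

\end{document}
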